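# When Being Partial Has a Price: A Dichotomy for All Finite and Cofinite Sets on Bounded-Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix sets $\sigma,\rho$ of non-negative integers. A vertex set $S$ *satisfies* a vertex $v$ if the number of neighbors of $v$ in $S$ belongs to $\sigma$ (for $v\in S$) or to $\rho$ (for $v\notin S$). The problem $(\sigma,\rho)$-MinDomSet asks for a set of size at most $k$ that satisfies every vertex. Its partial variant $(\sigma,\rho)$-MinParDomSet tolerates $\ell$ exceptions. Greilhuber and Marx asked for which pairs the partial problem needs a larger base $c$ in a running time $c^{\mathsf{tw}}\cdot n^{O(1)}$. They answered this for finite sets and sets of the form $\mathbb Z_{\ge a}$, by determining both bases under the Primal Pathwidth Strong Exponential Time Hypothesis (PWSETH).

We answer the question for **all** finite or cofinite sets, by comparing the two problems directly. If both sets are cofinite, the two optimal bases are equal. If some set is finite, the nonpartial problem at width $w$ reduces in polynomial time to the partial problem at width $(1-\delta)w+O(\log n)$, for a constant $\delta>0$. Both results are unconditional and hold for treewidth and for pathwidth. It follows that, outside the trivial case $0\in\rho$, the partial problem is strictly harder exactly when some set is finite and the optimal base of 3-SAT exceeds $1$. For the sets treated by Greilhuber and Marx, we also express the optimal pathwidth base of the partial problem unconditionally in terms of that of 3-SAT. This recovers their lower bound and shows that it is equivalent to the PWSETH.

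## 1 Introduction

Many NP-hard graph problems can be solved in time $c^{w}\cdot n^{O(1)}$ once a tree decomposition of width $w$ is available. Since the work of Lokshtanov, Marx, and Saurabh [11], much effort has gone into finding the best constant $c$ for individual problems.

We write $\mathrm{base}_{\mathsf{tw}}(\Pi)$ for the infimum of all $c\ge1$ such that the problem $\Pi$ can be solved in this time, with the decomposition given in the input. The degree of the polynomial may depend on $c$. We define $\mathrm{base}_{\mathsf{pw}}(\Pi)$ in the same way for path decompositions. Throughout, $\star$ stands for either $\mathsf{pw}$ or $\mathsf{tw}$.

Lower bounds on these numbers rest on assumptions about satisfiability. Let $c^{\mathrm{sat}}_\star=\mathrm{base}_\star(\text{3-SAT})$, where the width refers to the primal graph. We have $1\le c^{\mathrm{sat}}_{\mathsf{pw}}\le c^{\mathrm{sat}}_{\mathsf{tw}}\le2$.

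**Hypothesis 1.1 (PWSETH, Lampis [9]).** $c^{\mathrm{sat}}_{\mathsf{pw}}=2$.

A more modest assumption is $c^{\mathrm{sat}}_{\mathsf{pw}}>1$. It is the stronger of the two formulations of the Primal Pathwidth ETH discussed by Lampis and Vasilakis [10]. In view of the recently announced refutation of the classical ETH, those authors advocate results that are *equivalent* to the assumption behind them. Our results have this form.

**Generalized Domination.** In Telle's framework [14], a problem is specified by two sets $\sigma,\rho\subseteq\mathbb Z_{\ge0}$. Let $G$ be a graph and $S\subseteq V(G)$ a set of *selected* vertices. A selected vertex $v$ is *satisfied* if $|N(v)\cap S|\in\sigma$, and an unselected one if $|N(v)\cap S|\in\rho$. All other vertices are *violated*. A set violating no vertex is a *$(\sigma,\rho)$-set*.

> **$(\sigma,\rho)$-MinParDomSet**
>
> *Input:* A graph $G$ and integers $0\le k,\ell\le|V(G)|$.
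>
> *Question:* Does some set of at most $k$ vertices violate at most $\ell$ vertices?

The nonpartial problem $(\sigma,\rho)$-MinDomSet is the case $\ell=0$. We denote the optimal bases of the nonpartial and the partial problem by $c_\star$ and $c^{\mathsf p}_\star$, so $c_\star\le c^{\mathsf p}_\star$. If $0\in\rho$, the empty set solves both problems. We call $(\sigma,\rho)$ *admissible* if $0\notin\rho$ and each of the two sets is nonempty and finite or cofinite.

Single-exponential algorithms for the nonpartial problem are classical for such pairs [13]. Focke et al. [5, 6] analyzed the counting problem for finite and cofinite sets, and the decision problem for finite sets. For cofinite sets, they showed that representative sets can beat the natural dynamic program by a wide margin, building on work of Marx, Sankar, and Schepper [12]. They left the optimal base open in that case.

**The Price of Being Partial.** The closest earlier work is that of Greilhuber and Marx [7], who introduced the partial problem and asked when $c_\star<c^{\mathsf p}_\star$. Because of the difficulty just described, they allowed only finite sets and *simple cofinite* sets, that is, sets $\mathbb Z_{\ge a}$. For such sets, put
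$$Q=Q_\sigma+Q_\rho,\qquad Q_\tau=\begin{cases}\max\tau+2&\text{if $\tau$ is finite,}\\ \min\tau+1&\text{if $\tau$ is simple cofinite.}\end{cases}$$

**Theorem 1.2 (Greilhuber and Marx [7]).** *Let $(\sigma,\rho)$ be admissible, with each set finite or simple cofinite. Then $c^{\mathsf p}_\star\le Q$, and equality holds under the PWSETH.*

They also determined $c_\star$ for these pairs under the PWSETH. The two values differ precisely when one of the sets is finite.

**Our Contribution.** We remove the restriction to simple cofinite sets and the dependence on the PWSETH. The comparison is made by reductions between the two problems, so it does not require knowing either base.

**Main Theorem 1.** *Let $(\sigma,\rho)$ be any admissible pair and $\star\in\{\mathsf{pw},\mathsf{tw}\}$.*

1. *If $\sigma$ and $\rho$ are both cofinite, then $c_\star=c^{\mathsf p}_\star$.*
2. *If $\sigma$ or $\rho$ is finite, then $c_\star\le(c^{\mathsf p}_\star)^{1-\delta}$ for an explicit constant $\delta=\delta(\sigma,\rho)>0$.*

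This gives a complete answer to the question, and identifies the assumption that the answer needs.

**Main Theorem 2.** *For every admissible pair, $c_\star<c^{\mathsf p}_\star$ holds if and only if at least one of $\sigma,\rho$ is finite and $c^{\mathrm{sat}}_\star>1$.*

For example, let $\rho=\mathbb Z_{\ge1}\setminus\{2\}$, so that unselected vertices must be dominated, but not exactly twice. Being partial is free for $\sigma=\mathbb Z_{\ge0}$. It has a price for $\sigma=\{0\}$, provided that $c^{\mathrm{sat}}_\star>1$. Table 1 summarizes the cases.

| Admissible pair | Greilhuber and Marx [7] | This paper |
|---|---|---|
| both simple cofinite | equal, under PWSETH | equal |
| both cofinite, not both simple | not covered | equal |
| one finite, the other finite or simple cofinite | different, under PWSETH | different iff $c^{\mathrm{sat}}_\star>1$ |
| one finite, the other cofinite but not simple | not covered | different iff $c^{\mathrm{sat}}_\star>1$ |

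*Table 1: The optimal bases of the nonpartial and the partial problem, compared.*

Our tools also give a version of the pathwidth bound in Theorem 1.2 that involves no hypothesis.

**Main Theorem 3.** *Let $(\sigma,\rho)$ be admissible, with each set finite or simple cofinite. Then $c^{\mathsf p}_{\mathsf{pw}}=Q^{\lambda}$, where $\lambda=\log_2c^{\mathrm{sat}}_{\mathsf{pw}}$. In particular, $c^{\mathsf p}_{\mathsf{pw}}=Q$ if and only if the PWSETH holds.*

Equivalences of this kind were known for Independent Set [8] and for Dominating Set [9], among other problems.

We do not determine the numerical bases for general cofinite sets, and our constant $\delta$ is very small. When exactly one set is finite, it is natural to expect $c^{\mathsf p}_\star=c_\star+1$ under the PWSETH, as holds in the cases covered by [7]. We leave this open.

## 2 Technical Overview

### 2.1 The Intermediate Problems

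As in [3, 6, 7], we first pass to a problem with arbitrary local constraints. We view a vertex as a Boolean variable that carries a *counter*. The variable records whether the vertex is selected. The counter is incremented by neighbors and is tested once, against $\sigma$ or $\rho$. In Section 4 we turn CNF formulas with such counters into graphs, at an additive cost of $O(\log n)$ in the width.

A formula can *flood* a counter by giving it many increments. If the relevant set is cofinite, flooding makes the test succeed. When both sets are cofinite, we can therefore repair each violated vertex and let the formula count the repairs. This proves the first part of Main Theorem 1.

If the relevant set is finite, flooding makes the test fail, which is the overflow state of [7]. With a tight violation budget, overflow becomes a *mark* that can be read in every bag containing the vertex. A mark costs no width, but a marked vertex loses the use of its own counter.

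### 2.2 Shrinking the Width

For the second part of Main Theorem 1, we delete a set $D$ that takes up a small constant fraction of the places in a bag. The deleted vertices, and also the marked ones, must then be simulated by ordinary variables. Done directly, this costs more width than the deletion saves.

We therefore store most of the required information in the *positions* of the marks. In a pattern of density $q$, each mark carries about $\log(1/q)$ bits, whereas simulating a marked vertex costs a constant number of bits. For small $q$ this is a gain. Two obstacles remain.

**Marks are static, but counters change.** For finite or cofinite sets, only a bounded number of increments per vertex matter. We sort these increments by their position in the decomposition tree and cut the sorted list into a constant number of blocks. The marks store the block of each increment. At any node, only two blocks need further information.

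**Marks disappear with their vertices.** Different branches of the tree may keep very different parts of a bag. We maintain a constant number of ancestors as *checkpoints*, and let each new vertex carry information about one of them. At every node with a large bag, some checkpoint covers almost the whole bag and still has enough carriers in it.

## 3 Preliminaries

### 3.1 Sets

Fix an admissible pair, and write $\tau_1=\sigma$ and $\tau_0=\rho$. Fix an integer $\theta\ge2$ such that each of the two sets contains either all integers $\ge\theta$ or none of them. Then $\min\sigma,\min\rho\le\theta$. Hidden constants may depend on $\theta$. We write $[m]=\{1,\dots,m\}$.

### 3.2 Treewidth and Pathwidth

Every instance comes with a rooted tree decomposition, which counts towards its size. The bag of node $t$ is $X_t$. Path decompositions are rooted at an end. We may assume that each node has at most two children.

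To *stretch* a node is to replace it by a path of nodes with the same bag. Given polynomially many objects, each contained in some bag, stretching lets us assign to each object a *private* node whose bag contains it.

A decomposition of width $w$ yields a *rainbow coloring*: a coloring with $w+1$ colors in which the vertices of each bag have distinct colors. It is found greedily from the root downwards.

### 3.3 Reductions

**Definition 3.1.** A *$\gamma$-reduction* is a polynomial-time many-one reduction that maps instances of size $n$ and width $w$ to instances of width at most $\gamma w+O(\log n)$. It outputs the new decomposition, and this is a path decomposition whenever the given one is.

The factors multiply under composition. Since $c^{O(\log n)}$ is polynomial, we have the following.

**Observation 3.2.** *A $\gamma$-reduction from $\Pi$ to $\Pi'$ implies $\mathrm{base}_\star(\Pi)\le\mathrm{base}_\star(\Pi')^\gamma$.*

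### 3.4 Formulas

We use three standard operations, see Iwata and Yoshida [8].

**Lemma 3.3.** *The following operations on a CNF formula with a decomposition of its primal graph take polynomial time, preserve path decompositions, and add $O(\log n)$ auxiliary variables per bag.*

1. *Imposing polynomially many constraints, each a polynomial-time predicate of $O(\log n)$ variables from one bag.*
2. *Splitting all clauses into clauses of length at most three.*
3. *Imposing one linear equation or inequality with polynomially bounded integer coefficients.*

*Proof.* For (1), add one clause per rejected assignment. For (2), use the usual chain of auxiliary variables, laid out along a stretched private node of the clause. For (3), give each term a private node. At every node, store in binary the sum of the terms in its subtree, and put these bits also into the parent's bag. Use (1) to check the additions and the value at the root. ∎

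## 4 Replacing Formulas with Gadgets

### 4.1 Formulas with Counters

**Definition 4.1.** A *counter formula* is a CNF formula in which some variables are designated as *control variables*. Each control variable $x$ has a *list* $\Lambda_x$, which is a set of non-control variables. Under an assignment, the counter of $x$ *passes* if the number of true variables in $\Lambda_x$ belongs to $\tau_x$, where the subscript is the value of $x$. Otherwise it *fails*. Decompositions refer to the primal graph together with all edges $xy$ for $y\in\Lambda_x$.

> **CounterSAT**
>
> *Input:* A counter formula and an integer $\ell\ge0$, at most the number of counters.
>
> *Question:* Is there a satisfying assignment under which at most $\ell$ counters fail?

**Lemma 4.2.** *There is a $1$-reduction from CounterSAT to $(\sigma,\rho)$-MinParDomSet. If both sets are cofinite and the input has $\ell=0$, then the output allows no violations.*

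The proof borrows two devices. A counting constraint that turns one-sided copies into exact copies appears in [8]. A selected clique that fixes the status of auxiliary vertices appears in [7].

*Proof.* We may assume that no clause is empty.

**Preparing the formula.** Split the clauses to length at most three, and call all variables present at this point *old*. Give each clause and each old variable a private node.

Replace the occurrences of an old variable $x$ in clauses by fresh variables $x^1,x^2,\dots$, each placed in the private node of its clause. Place one more variable $x^0$ in the private node of $x$. The counters remain unchanged. Add the clauses $(x\vee\neg x^i)$ for all $i\ge0$, the clause $(\neg x\vee x^0)$, and the single equation
$$\sum_x\sum_{i\ge1}(x^0-x^i)=0.$$
The clauses give $x^i\le x=x^0$, so the equation forces $x^i=x$ for all $i$. Split the clauses once more.

For each control variable $x$, place a set $\Lambda'_x$ of $\theta$ fresh, unconstrained variables in its private node. The resulting instance is equivalent to the input. Each bag has gained $O(\log n)$ variables, and an old variable $x$ occurs negatively only in $(\neg x\vee x^0)$.

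**The construction.** We describe the graph together with disjoint vertex sets called *groups*, and further vertex sets called *tests*.

- For each variable $x$, create the *literal vertices* $x$ and $\neg x$. They form a group.
- For each clause $\Gamma$, create a vertex $z_{\Gamma,A}$ for every nonempty set $A$ of its literals. These vertices form a group. For each literal $l\in\Gamma$, the set $\{l\}\cup\{z_{\Gamma,A}:l\notin A\}$ is a test.
- Call all vertices so far *plain*, except the two literal vertices of each control variable. Add a clique $K$ on $\theta+1$ vertices, and join it completely to the plain vertices.
- Fix $K_0\subseteq K$ of size $\min\rho-1$. Each singleton in $K\setminus K_0$ is a test.
- For each control variable $x$, join the vertex $x$ to the positive literal vertices of $\Lambda_x$, and the vertex $\neg x$ to those of $\Lambda'_x$.

Let $k$ be $|K|$ plus the number of groups. Call a set *regular* if it consists of $K$ and exactly one vertex from each group.

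Under a regular set, each vertex that is plain or in $K$ has at least $\theta$ selected neighbors. It is thus violated exactly when the set that applies to it is finite. Every group consists entirely of plain or entirely of non-plain vertices. Hence all regular sets violate the same number $\ell_0$ of vertices that are plain or in $K$. Put $\ell'=\ell+\ell_0$. If both sets are cofinite, then $\ell_0=0$.

Finally, for each group or test $Z$, add $k+\ell'+1$ *guards*, each with neighborhood $Z\cup K_0$. The output is this graph with the budgets $k$ and $\ell'$.

**Claim 4.3.** *If the input is a yes-instance, then so is the output.*

*Proof.* Take a solution of the prepared instance. For each control variable $x$, set exactly $\min\tau_{1-x}$ variables of $\Lambda'_x$ to true. Select $K$, all true literals, and for each clause $\Gamma$ the vertex $z_{\Gamma,A}$ whose set $A$ consists of the true literals of $\Gamma$.

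This set is regular and meets each test exactly once. So every guard has $\min\rho$ selected neighbors and is satisfied. For a control variable $x$, the vertex $\neg x$ is satisfied, and the vertex $x$ is violated exactly if its counter fails. There are at most $\ell'$ violations. ◁

**Claim 4.4.** *If the output is a yes-instance, then so is the input.*

*Proof.* Let $S$ be a solution. Every group or test $Z$ has a guard that is unselected and satisfied, so $|S\cap(Z\cup K_0)|\ge\min\rho$. It follows that $S$ meets $Z$. Applied to the singleton tests, the inequality also gives $K\subseteq S$. The size budget now forces $S$ to be regular. In particular, $S$ contains no guard and defines an assignment.

If $z_{\Gamma,A}\in S$ and $l\in A$, then $S$ can meet the test for $(\Gamma,l)$ only in $l$. Thus every clause is satisfied. Each failing counter causes a violation in addition to the $\ell_0$ unavoidable ones, so at most $\ell$ counters fail. ◁

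**The width.** In each bag, replace each old variable by its positive literal vertex, and each other variable by both literal vertices. For an old variable $x$, add $\neg x$ only to the copies of the private node of $x$. Add $K$ to every bag. Give each clause a private node, and put its at most seven vertices there. The neighborhood of every guard now lies in a bag, so each guard can be put into a private node. The width is $w+O(\log n)$. ∎

### 4.2 Formulas with Marks

**Definition 4.5.** A *marked formula* is a counter formula in which every control variable $x$ has its own variable $\mu_x$, its *mark*. Marks may occur in clauses, but they are not control variables and lie in no list. In decompositions, $x$ and $\mu_x$ are identified and count as one element.

A *solution* is a satisfying assignment such that, for each control variable $x$, either

- $\mu_x=0$ and the counter of $x$ passes, or
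- $\mu_x=1$ and $\tau_x$ is finite.

The problem MarkedSAT asks whether a solution exists.

**Lemma 4.6.** *There is a $1$-reduction from MarkedSAT to CounterSAT, and hence to $(\sigma,\rho)$-MinParDomSet.*

*Proof.* If both sets are cofinite, substitute $0$ for all marks and put $\ell=0$. Otherwise, fix $b\in\{0,1\}$ such that $\tau_b$ is finite.

Split the clauses. Replace the occurrences of $\mu_x$ by fresh variables $\mu_x^1,\mu_x^2,\dots$ in private nodes of their clauses, and add a variable $\mu_x^0$ in a private node of $x$. All these nodes contain $x$. Then do the following.

- For each $i\ge0$, require that $\mu_x^i=1$ only if $\tau_x$ is finite. Add to $\Lambda_x$ a set of $\theta$ fresh variables, all constrained to equal $\mu_x^i$.
- Give $x$ a *partner* counter, whose control variable is constrained to equal $b$. Its list consists of $\min\tau_b$ variables constrained to be true and $\theta$ variables constrained to equal $1-\mu_x^0$.
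- Impose the single equation $\sum_x\sum_{i\ge1}(\mu_x^0-\mu_x^i)=0$.

Let $\ell$ be the number of original counters. The first two steps add $O(1)$ variables to each private node, so the width grows by $O(\log n)$ in total.

Given a solution of the marked formula, set $\mu_x^i=\mu_x$ for all $i$. If $\mu_x=0$, the counter of $x$ passes and its partner fails. If $\mu_x=1$, the reverse happens. Exactly $\ell$ counters fail.

Conversely, take a solution of the output. If $\mu_x^0=1$, the counter of $x$ fails, and otherwise its partner fails. By the choice of $\ell$, exactly one counter of each pair fails. So $\mu_x^0=0$ implies that the counter of $x$ passes, which requires $\mu_x^i=0$ for all $i$. Hence $\mu_x^i\le\mu_x^0$ always holds, and the equation gives equality. Setting $\mu_x=\mu_x^0$ yields a solution of the marked formula. ∎

## 5 Both Sets are Cofinite

*Proof of Main Theorem 1(1).* Let $(G,k,\ell)$ be an instance of the partial problem. For each vertex $v$, create a control variable $x_v$ and variables $f_v^1,\dots,f_v^\theta$ that are constrained to be equal. For each ordered pair $(u,v)$ of adjacent vertices, create a variable $y_{u,v}$ constrained to equal $x_u$. Put
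$$\Lambda_{x_v}=\{y_{u,v}:u\in N(v)\}\cup\{f_v^1,\dots,f_v^\theta\}.$$
Impose $\sum_vx_v\le k$ and $\sum_vf_v^1\le\ell$, and allow no failing counters.

Let $S=\{v:x_v=1\}$. Both sets contain all integers $\ge\theta$. Therefore, the counter of $x_v$ passes exactly if $f_v^1=1$ or $S$ satisfies $v$. This shows that the instances are equivalent.

Replace $v$ by $x_v$ in all bags, and put the $f$- and $y$-variables into private nodes of the corresponding vertices and edges. By Lemma 3.3, this is a $1$-reduction to CounterSAT. Composing it with Lemma 4.2 gives a $1$-reduction to the nonpartial problem. Thus $c^{\mathsf p}_\star\le c_\star$. ∎

## 6 Some Set is Finite

This section is devoted to the following lemma.

**Lemma 6.1.** *There is a $(1-\delta)$-reduction from $(\sigma,\rho)$-MinDomSet to MarkedSAT whenever $\sigma$ or $\rho$ is finite, where $\delta=2^{-O(\theta\log^4\theta)}$.*

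Let $(G,k)$ be given with a decomposition of width $w$. By inserting nodes, we *normalize* the decomposition so that

- the root bag is empty,
- each bag has at most one vertex that is not in its parent's bag, and
- each edge $e$ has a private node $t(e)$.

Let $\mathrm{top}(v)$ be the highest node whose bag contains $v$. In this section, $n\ge2$ is an upper bound on the number of nodes and on $w+1$, and is polynomial in the input size.

### 6.1 States

A *state* is a triple $(s,d,b)\in\{0,1\}\times\{0,\dots,\theta\}^2$. It takes $\beta=\lceil\log_2(2(\theta+1)^2)\rceil$ bits.

Fix $S\subseteq V(G)$ and a vertex $v$. Let $y_t=1$ if $t=t(uv)$ for some $u\in N(v)\cap S$, and $y_t=0$ otherwise. Suppose that $v$ has a state $(s_t,d_t,b_t)$ at each node $t$ with $v\in X_t$. The *rules at $t$* are as follows, where $t'$ ranges over the children of $t$ whose bags contain $v$.

- **(R1)** $s_{t'}=s_t$ and $d_{t'}=d_t$.
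- **(R2)** The number $\Delta_t=b_t-\sum_{t'}b_{t'}$ satisfies $0\le\Delta_t\le y_t$. If $d_t<\theta$, then $\Delta_t=y_t$.
- **(R3)** If $t=\mathrm{top}(v)$, then $b_t=d_t\in\tau_{s_t}$.

**Lemma 6.2.** *The set $S$ satisfies $v$ if and only if there are states that obey all rules and whose first component indicates whether $v\in S$.*

*Proof.* Suppose that such states exist. By (R1), $s=s_t$ and $d=d_t$ do not depend on $t$. Telescoping and (R3) give $\sum_t\Delta_t=d$, while $\sum_ty_t=|N(v)\cap S|$. By (R2), we get $d=\min(\theta,|N(v)\cap S|)$. Since $d\in\tau_s$, the vertex is satisfied.

Conversely, let $v$ be satisfied, and put $d=\min(\theta,|N(v)\cap S|)$. Choose $d$ selected neighbors $u$ of $v$, and for each place a *token* of $v$ on the node $t(uv)$. Let $d_t=d$, and let $b_t$ be the number of tokens of $v$ in the subtree of $t$. A child whose bag misses $v$ has no token of $v$ in its subtree. Hence $\Delta_t$ counts the tokens of $v$ on $t$, and the rules hold. ∎

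For each $(\sigma,\rho)$-set we fix such tokens, and call the resulting states the *true states*.

### 6.2 Checkpoints

The next lemma adapts the pruning rule of exponential and smooth histograms [4, 1] to tree decompositions.

**Lemma 6.3.** *Let $a,L\ge1$ be integers. Consider a decomposition with empty root bag, in which each bag has at most $La$ vertices and at most one vertex outside its parent's bag. In polynomial time, we can compute for each node $t$ a list $H_t$ of at most $2L+2$ nodes on the path from the root to $t$, such that:*

1. *If $|X_t|\ge a$, then some $h\in H_t$ satisfies $a\le|X_t\setminus X_h|<2a$.*
2. *If $h\in H_t$ and $v\in X_t\setminus X_h$, then $h\in H_{\mathrm{top}(v)}$.*

*Proof.* Put $\mathrm{age}_t(h)=|X_t\setminus X_h|$. If $h$ is above $h'$ on the path from the root to $t$, then $X_t\cap X_h\subseteq X_{h'}$, and so
$$\mathrm{age}_t(h)-\mathrm{age}_t(h')=|(X_t\cap X_{h'})\setminus X_h|\ge0.\tag{1}$$

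The list of the root contains only the root. For any other node $t$, start with the list of its parent and append $t$. As long as some inner entry has two neighbors in the list whose ages at $t$ differ by at most $a$, delete that entry. The first entry is always the root, with age $|X_t|$, and the last is $t$, with age $0$.

We claim that the ages of consecutive entries differ by at most $a$. For inherited entries, the right side of (1) cannot grow when we move from the parent to $t$, because $X_t\cap X_{h'}$ is contained in the parent's bag. The appended entry creates a difference of at most $1$. Deletions preserve the claim by their definition.

After the deletions, entries two positions apart differ in age by more than $a$. All ages lie between $0$ and $La$, so the list has at most $2L+2$ entries. For property 1, take the last entry of age at least $a$.

For property 2, note that $\mathrm{top}(v)$ lies on the path from $h$ to $t$. A deleted entry never returns, so $h$ belongs to the list of every node on this path. ∎

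### 6.3 Storing States in Marks

**Lemma 6.4.** *For some constant $\delta=2^{-O(\theta\log^4\theta)}$, we can compute in polynomial time integers $m,r=O(\log n)$, a partition of $V(G)$ into classes $V_1,\dots,V_p$ with $p=\lceil(w+1)/m\rceil$, a set $D\subseteq V(G)$, and a decoder for each node $t$ and each $i\in[p]$. With $X_t^i=X_t\cap V_i$, they have the following properties.*

1. *$|X_t^i|\le m$ and $|X_t^i\setminus D|+3r\le(1-\delta)m$.*
2. *The decoder of $(t,i)$ takes a seed of $O(\log n)$ bits, a set $M'\subseteq X_t^i\setminus D$, and a register of $r$ bits. In polynomial time, it outputs a state for each vertex of $M'\cup(D\cap X_t^i)$.*
3. *For each $(\sigma,\rho)$-set $S$, there are one seed, one set $M\subseteq V(G)\setminus D$, and registers $R_{t,i}$ such that every decoder outputs the true states at $t$ when given the seed, $M\cap X_t^i$, and $R_{t,i}$.*

*Proof.* **The constants.** Define
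$$L=12(6\beta+5),\qquad J=2L+2,\qquad \eta=\beta+\theta\lceil\log_2(\theta L)\rceil,$$
$$\nu=8LJ(2L\eta+1),\qquad q=2^{-\nu},\qquad \delta=Lq/4.$$
Then $\nu=O(\theta\log^4\theta)$ and $Lq\le1/2$.

Let $g=\Theta(\log n)$ be a multiple of $L$. We take $g/\log n$ sufficiently large in terms of the constants above. In particular, $g\ge2\lceil\log_2(\theta L)\rceil$. Put
$$m=g/q,\qquad a=m/L,\qquad r=(6\beta+5)g=Lg/12.$$

**Classes and checkpoints.** Take a rainbow coloring whose colors are pairs in $[p]\times[m]$. If $v$ has color $(i,j)$, put $v$ into $V_i$ and write $\mathrm{col}(v)=j$. The map $\mathrm{col}$ is injective on every $X_t^i$.

Apply Lemma 6.3 to the bags $X_t^i$, separately for each $i$, to obtain lists $H_t^i$ of length at most $J$. Call $(t,i)$ *large* if $|X_t^i|\ge a$. In that case, fix a node $h(t,i)\in H_t^i$ as in property 1 of that lemma, and put $Y_{t,i}=X_t^i\setminus X_{h(t,i)}^i$. Otherwise, put $Y_{t,i}=X_t^i$. In both cases, $|Y_{t,i}|<2a$.

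**Deleted vertices and carriers.** A labeling $\varphi:[m]\to\{0,\dots,J\}$ defines
$$D=\{v:\varphi(\mathrm{col}(v))=0\}.$$
The *owner* of $v\in V_i\setminus D$ is entry number $\varphi(\mathrm{col}(v))$ of the list $H^i_{\mathrm{top}(v)}$. If the list is too short, $v$ has no owner. For a large pair $(t,i)$, let $C_{t,i}$ consist of the vertices of $Y_{t,i}\setminus D$ whose owner is $h(t,i)$. We call them the *carriers*.

**Claim 6.5.** *In polynomial time, we can find a labeling such that*

- *(a) $Lg/2\le|\varphi^{-1}(0)|\le2Lg$,*
- *(b) $|D\cap Y_{t,i}|\le4g$ for all pairs $(t,i)$, and*
- *(c) $|C_{t,i}|\ge a/(4J)$ for all large pairs $(t,i)$.*

*Proof.* Choose the labels independently, giving probability $Lq$ to the label $0$ and probability $(1-Lq)/J$ to each other label. Since $\mathrm{col}$ is injective on $X_t^i$, each of the three quantities is a sum of independent indicators.

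The mean is $Lg$ in (a), and at most $2aLq=2g$ in (b). For (c), property 2 of Lemma 6.3 shows that $h(t,i)\in H^i_{\mathrm{top}(v)}$ for every $v\in Y_{t,i}$. So the mean is at least $a/(2J)$.

By the Chernoff bound, each condition fails with probability $e^{-\Omega(g)}$. There are $O(n^2)$ conditions, so a suitable labeling exists. We find it by trying all $(J+1)^m=n^{O(1)}$ labelings. ◁

Fix this labeling. Property 1 of the lemma follows, because
$$|X_t^i\setminus D|+3r\le m-Lg/2+Lg/4=(1-\delta)m.$$

We next describe the encoding of a given $(\sigma,\rho)$-set $S$. The decoders, described last, do not depend on $S$.

**Sketches.** Fix a preorder of the decomposition tree, and consider a node $h$ and a class $i$. By (a), the set $D\cap X_h^i$ has at most $2Lg$ vertices, and these have at most $2\theta Lg$ tokens. Sort the tokens by the preorder of their nodes, breaking ties arbitrarily. Cut the sorted list into $\theta L$ consecutive, possibly empty *blocks* of at most $2g$ tokens each.

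The *sketch* $z_{h,i}$ goes through the vertices of $D\cap X_h^i$ in a fixed order. For each vertex, it records the values $s$ and $d$ and the block numbers of the $d$ tokens. This takes at most $\eta$ bits per vertex. We pad all sketches to length $2L\eta g$.

**Marks.** Construct the field $\mathbb F$ with $2^{\nu m}=n^{O(1)}$ elements. Using a basis over $\mathbb F_2$, view its elements as sequences of $m$ *digits* of $\nu$ bits each. As $2L\eta g\le\nu m$, we may view all strings of length $2L\eta g$ as distinct elements of $\mathbb F$.

The seed is a pair $(\xi,\zeta)\in\mathbb F^2$. It specifies a member of the usual pairwise independent family of affine hash functions (cf. [2]). Define
$$P(z)=\{j\in[m]:\text{digit $j$ of $\xi z+\zeta$ is zero}\}.$$
A vertex $v\in V_i\setminus D$ belongs to $M$ exactly if it has an owner $h$ and $\mathrm{col}(v)\in P(z_{h,i})$.

**Claim 6.6.** *There is a seed such that*

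- *(d) $|M\cap X_t^i|\le2g$ for all pairs $(t,i)$, and*
- *(e) for every large pair $(t,i)$, the sketch $z_{h(t,i),i}$ is the only string $z$ of length $2L\eta g$ with $\mathrm{col}(M\cap C_{t,i})\subseteq P(z)$.*

*Proof.* Choose the seed uniformly at random. The sketches do not depend on it. Once $\xi$ is fixed, whether a vertex $v$ is in $M$ depends only on digit $\mathrm{col}(v)$ of $\zeta$. So the vertices of $X_t^i$ that have an owner lie in $M$ independently with probability $q$, even if their owners differ. As $qm=g$, condition (d) fails for a given pair with probability at most $e^{-g/3}$.

Let $(t,i)$ be large, and write $C=C_{t,i}$ and $z^*=z_{h(t,i),i}$. By (c), we have $q|C|\ge g/(4LJ)$. Hence
$$|M\cap C|\ge\frac g{8LJ}\tag{2}$$
holds except with probability at most $e^{-g/(32LJ)}$.

All vertices of $C$ have the same owner. Thus $M\cap C$ is determined by $\xi z^*+\zeta$, and $z^*$ satisfies the inclusion in (e). Condition on a value of $\xi z^*+\zeta$ for which (2) holds. For $z\ne z^*$, the element $\xi z+\zeta$ is still uniform. So $z$ satisfies the inclusion with probability
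$$q^{|M\cap C|}\le2^{-\nu g/(8LJ)}=2^{-2L\eta g-g}.$$
Summing over all $z$ gives at most $2^{-g}$. A union bound over the at most $n^2$ pairs $(t,i)$ completes the proof. ◁

**Registers.** Fix such a seed. The first part of $R_{t,i}$ lists, in a fixed vertex order, the true states at $t$ of the vertices in $(M\cap X_t^i)\cup(D\cap Y_{t,i})$. By (b) and (d), it takes at most $6\beta g$ bits.

For a large pair there is a second part. Consider the sorted token list that defines $z_{h(t,i),i}$. The subtree of $t$ is an interval of the preorder, so the tokens in this subtree form a contiguous run of the list. We store the numbers of the first and the last block that the run meets. For each token in these at most two blocks, we store one bit telling whether it is in the run. These bits follow the order in which the tokens appear in the sketch. An empty run is recorded by naming block $1$ twice and setting all bits to zero.

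The second part takes at most $2\lceil\log_2(\theta L)\rceil+4g\le5g$ bits. Both parts therefore fit into $r$ bits.

**Decoding.** The decoder of $(t,i)$ reads the states of $M'\cup(D\cap Y_{t,i})$ from the first part of its register. If the pair is not large, it is done.

Otherwise, it searches through the polynomially many strings $z$ of length $2L\eta g$ for the unique one with $\mathrm{col}(M'\cap C_{t,i})\subseteq P(z)$. Every remaining vertex lies in $D\cap X^i_{h(t,i)}$, so $z$ provides its values $s$ and $d$ and the blocks of its tokens. The second part of the register then tells which of these tokens lie in the subtree of $t$. Their number is $b$.

If the search has no unique result or the data are malformed, the decoder outputs a fixed default state for every vertex. This gives property 2. By (e), the decoder outputs the true states on the encoding described above, which gives property 3. ∎

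### 6.4 Finishing the Proof

*Proof of Lemma 6.1.* Apply Lemma 6.4.

**The construction.** The marked formula has the following variables:

- the bits of one seed and of all registers $R_{t,i}$;
- a variable $s_v$ for each vertex $v$, and a variable $y_{u,v}$ for each ordered pair of adjacent vertices;
- for each $v\notin D$, a control variable $x_v$ with mark $\mu_v$ and list $\{y_{u,v}:u\in N(v)\}$.

An assignment defines $M=\{v\notin D:\mu_v=1\}$. Call the vertices of $D\cup M$ *simulated*. Through the decoders, a simulated vertex receives a state at every node that contains it. For $v\in X_t$, let $\mathrm{sel}_t(v)$ be the first component of this state if $v$ is simulated, and the value of $x_v$ otherwise.

For each pair $(t,i)$, we impose one constraint. It demands the following for all $v\in X_t^i$.

1. If $t=\mathrm{top}(v)$, then $s_v=\mathrm{sel}_t(v)$.
2. If $t=t(uv)$ for an edge $uv$, then $y_{v,u}=\mathrm{sel}_t(v)$.
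3. If $v$ is simulated, its decoded states obey (R1)–(R3) at $t$. Here $y_t$ means $y_{u,v}$ if $t=t(uv)$ for an edge $uv$, and $0$ otherwise.

Finally, we impose $\sum_vs_v\le k$.

**Size and width.** The new bag of $t$ contains

- the seed,
- the registers of $t$ and of its children,
- the variables $x_v$ for all $v\notin D$ in the bags of $t$ and its children, and
- the at most three variables $s_v,y_{u,v},y_{v,u}$ with $\mathrm{top}(v)=t$ or $t(uv)=t$, respectively.

Each variable occupies a connected set of nodes, and each list variable shares a bag with its control variable. The constraint of $(t,i)$ involves the seed, at most three registers, and $O(m)$ further variables, all in the new bag of $t$. So it has $O(\log n)$ variables, and Lemma 3.3 expresses it by polynomially many clauses.

The children of $t$ contribute at most two vertices outside $X_t$. Including the size constraint, the new bag therefore has size at most
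$$\sum_{i=1}^p\bigl(|X_t^i\setminus D|+3r\bigr)+O(\log n)\le(1-\delta)pm+O(\log n)\le(1-\delta)w+O(\log n).$$
The tree is only stretched, so path decompositions are preserved.

**Claim 6.7.** *If $(G,k)$ is a yes-instance, then the formula has a solution.*

*Proof.* Let $S$ be a $(\sigma,\rho)$-set of size at most $k$. Take the seed, the set $M$, and the registers from property 3 of Lemma 6.4, and let the marks indicate $M$. Let $s_v$ and all $y_{v,u}$ indicate whether $v\in S$.

For $v\in M$, choose $x_v$ so that $\tau_{x_v}$ is finite. This is where we use that one of the sets is finite. For $v\notin D\cup M$, put $x_v=s_v$. The counter of such a vertex passes because $S$ satisfies $v$. All decoded states are true states, so all constraints hold. ◁

**Claim 6.8.** *If the formula has a solution, then $(G,k)$ is a yes-instance.*

*Proof.* Put $S=\{v:s_v=1\}$, so that $|S|\le k$. The value $\mathrm{sel}_t(v)$ does not depend on $t$: this follows from (R1) if $v$ is simulated, and is immediate otherwise. By conditions 1 and 2, both $\mathrm{sel}_t(v)$ and all $y_{v,u}$ indicate whether $v\in S$.

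A vertex that is not simulated is satisfied because its counter passes. A simulated vertex is satisfied by condition 3 and Lemma 6.2. This argument uses no property of the seed or of the decoders. ◁

The lemma follows. ∎

*Proof of Main Theorem 1(2).* Lemmas 6.1 and 4.6 give a $(1-\delta)$-reduction from the nonpartial to the partial problem. Apply Observation 3.2. ∎

*Proof of Main Theorem 2.* We first show that $c^{\mathsf p}_\star>1$ if and only if $c^{\mathrm{sat}}_\star>1$. Lemma 4.2, applied to formulas without counters, gives $c^{\mathrm{sat}}_\star\le c^{\mathsf p}_\star$.

In the other direction, take an instance of the partial problem with a normalized decomposition. For each node $t$ and each $v\in X_t$, use $O(1)$ variables to store two things: whether $v$ is selected, and the number of selected neighbors $u$ with $t(uv)$ in the subtree of $t$, capped at $\theta$. Constraints of constant arity between $t$ and its children enforce these meanings. At $\mathrm{top}(v)$, one more variable records whether $v$ is violated. Two linear inequalities enforce the budgets.

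Put the variables of $t$ and of its children into the new bag of $t$. With Lemma 3.3, this is an $O(1)$-reduction to 3-SAT. Hence $c^{\mathsf p}_\star\le(c^{\mathrm{sat}}_\star)^{O(1)}$.

Now, if both sets are cofinite, then $c_\star=c^{\mathsf p}_\star$ by Main Theorem 1. If $c^{\mathrm{sat}}_\star=1$, then $c_\star=c^{\mathsf p}_\star=1$. In the remaining case, some set is finite and $c^{\mathsf p}_\star>1$, so $c_\star\le(c^{\mathsf p}_\star)^{1-\delta}<c^{\mathsf p}_\star$. ∎

## 7 The Exact Base for Pathwidth

In this section, each of $\sigma,\rho$ is finite or simple cofinite, and all decompositions are paths. The encoding in the next proof, with complementary states and codewords of fixed weight, follows [6, 7].

**Lemma 7.1.** $c^{\mathrm{sat}}_{\mathsf{pw}}\le(c^{\mathsf p}_{\mathsf{pw}})^{1/\log_2Q}$.

*Proof.* For $b\in\{0,1\}$, let $e_b=\max\tau_b$ if $\tau_b$ is finite, and $e_b=\min\tau_b$ otherwise. Consider the alphabet consisting of the symbols $(b,j)$ with $0\le j\le e_b$, and a symbol $(b,\infty)$ for each finite $\tau_b$. It has $Q$ symbols.

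For a large constant $g$, let $A$ be a largest set of words of length $g$ that agree in the number of occurrences of every symbol. Then $|A|\ge Q^g/(g+1)^Q$. Put $m=\lfloor\log_2|A|\rfloor$, and fix an injective encoding of $\{0,1\}^m$ into $A$.

**Channels.** A *channel* connects a *sender* and a *receiver*, each of which is a tuple of $m$ variables. It consists of $g$ control variables with marks, one per position. Each list has $\theta$ variables on the sender's side and $\theta$ on the receiver's side.

Each end imposes a constraint of constant arity that depends on its own codeword. For the control variable $x$ at a given position, the constraint is as follows.

- The symbol $(b,\infty)$ requires $x=b$ and $\mu_x=1$.
- A symbol $(b,j)$ with $j\ne\infty$ requires $x=b$ and $\mu_x=0$. At the sender, it requires exactly $j$ true list variables on that side. At the receiver, it requires exactly $e_b-j$ on that side.

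If the two codewords are equal, these requirements can be met, and all unmarked counters pass because $e_b\in\tau_b$.

Conversely, in any solution the two codewords agree in their first components and in the positions of $\infty$. Suppose that the sender has $(b,j)$ and the receiver has $(b,j')$ at some other position. Then $j+e_b-j'\in\tau_b$. This gives $j\le j'$ if $\tau_b$ is finite, and $j\ge j'$ otherwise. For each fixed $b$, the sums of $j$ and of $j'$ over these positions are equal by the choice of $A$. So $j=j'$ everywhere. A channel thus enforces exactly that its two ends are equal.

**The reduction.** Given a 3-CNF formula of width $w$, take a rainbow coloring of its variables. Allocate one bit to each color, and divide these bits into $\lceil(w+1)/m\rceil$ registers of $m$ bits.

Walk along the decomposition in steps. When a variable enters, a step overwrites the bit of its color arbitrarily. At the private node of a clause, a step checks the clause. Each step touches at most three registers. The formula is satisfiable exactly if some run passes all checks.

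For each step, create variables for the contents of the touched registers before and after the step, and constrain them accordingly. Whenever two steps are consecutive uses of a register, connect its contents after the first step to its contents before the second by a channel. The resulting marked formula has a solution exactly if the input is satisfiable.

Use one bag per step. It contains the $O(1)$ variables of that step, the list variables of the channel ends at that step, and the control variables of all channels that begin at, end at, or pass over it. The width is $g\lceil(w+1)/m\rceil+O(1)$.

By Lemma 4.6, we obtain $c^{\mathrm{sat}}_{\mathsf{pw}}\le(c^{\mathsf p}_{\mathsf{pw}})^{g/m}$. As $g\to\infty$, the exponent tends to $1/\log_2Q$. ∎

**Lemma 7.2.** $c^{\mathsf p}_{\mathsf{pw}}\le(c^{\mathrm{sat}}_{\mathsf{pw}})^{\log_2Q}$.

*Proof.* Take an instance of the partial problem and a rainbow coloring of its graph. Walk along the decomposition in steps, each of which introduces a vertex, processes an edge, or forgets a vertex.

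For each color, keep the selection bit $b$ of its current vertex and the number of selected neighbors seen so far. Cap this number at $\max\tau_b+1$ if $\tau_b$ is finite, and at $\min\tau_b$ otherwise. There are $Q$ possible values per color. When a vertex is forgotten, its value determines two bits, which say whether it is selected and whether it is violated.

For a constant $m$, store the values of each batch of $m$ colors in $\lceil m\log_2Q\rceil$ variables. A step touches at most two batches. It replaces their variables by fresh ones, related to the old ones by a constraint of constant arity. Two linear inequalities on the bits of the forgotten vertices enforce the budgets.

By Lemma 3.3, we obtain an equivalent 3-CNF formula of width at most $(\log_2Q+1/m)w+O(\log n)$. Letting $m\to\infty$ proves the lemma. ∎

*Proof of Main Theorem 3.* Lemmas 7.1 and 7.2 give $c^{\mathsf p}_{\mathsf{pw}}=(c^{\mathrm{sat}}_{\mathsf{pw}})^{\log_2Q}=Q^\lambda$. The PWSETH is the statement $\lambda=1$. ∎
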